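\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quantum Annealing for Sample-Optimal Feature Selection with Sublinearly Many Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a binary quadratic model for selecting $s$ out of $d$ features from $n$ training samples by Quantum Annealing (QA). Existing models spend at least one logical qubit on every feature. Ours uses $\widetilde O(\min\{d,\sqrt{snd}\})$ qubits, and its low-energy states solve best subset selection to a prescribed accuracy. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no deterministic polynomial-time encoding of comparable precision improves the exponents in $\sqrt{nd}$. We also determine how limited the training data can be. For correlated Gaussian features, and labels generated from one sparse linear score through an unknown link, the low-energy states return exactly the relevant features. The required sample size is minimax optimal up to a constant factor and an additive $O(s)$. In contrast, models built from pairwise relevance and redundancy scores can fail even with infinite data. The results are mathematical. We report no experiments and make no claim about annealing time.
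\end{abstract}

\section{Introduction}
Health monitoring tasks such as stress detection offer many candidate features and few labeled samples. A selection method for such tasks has to remain reliable on a small training set. If it runs on a quantum annealer, it also has to fit on a small device.

Nath, Thapliyal and Humble \cite{nath} assigned one binary variable to each physiological feature and used Pearson correlations as biases and weights. On driver stress data, they observed no significant loss in F1-score when only 10\% of the training set was used for selection. Later models use other dependence measures \cite{mucke,dacrema,hellstern}, Fisher scores \cite{liu}, or three-body terms \cite{flores}. A second line of work encodes sparse least squares in fixed-point arithmetic \cite{ide,anschuetz,romano}. With $q$-bit coefficients, Romano et al.\ \cite{romano} need $d(q+1)$ variables. All of these models have at least $d$ variables, and the evidence for their behavior on small samples is empirical. Gate-based heuristics can compress variables into fewer qubits \cite{pce}, but they do not produce a model for an annealer.

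Sample sizes are better understood in statistics. Let $\Delta$ be the signal-to-noise ratio per relevant feature, defined in Section~\ref{objective}. In the Gaussian linear model with correlated features, best subset selection succeeds with $O(\Delta^{-1}\ln d+s\ln(d/s))$ samples \cite{wainwright,gao}. Gao and Aragam \cite{gao} showed that this is optimal up to a factor $\ln s$ when the signal strength is bounded. Sharper bounds are known for independent features \cite{wang,rad}. Class labels do not follow a linear model. For unknown links, recovery has been proved for the Lasso \cite{neykov} and for a splicing algorithm \cite{tang}, under additional conditions on the correlations.

This work makes the following contributions:
\begin{itemize}
\item A model for best subset selection with $\widetilde O(\sqrt{snd})$ qubits is constructed, where $\widetilde O$ hides logarithmic factors (Theorem~\ref{t:encode}). To our knowledge, it is the first binary quadratic model for this problem whose size is sublinear in $d$.
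\item Exact recovery is proved for unknown links and general correlations, with a matching lower bound on the sample size (Theorem~\ref{t:main} and Proposition~\ref{p:fano}). Even for linear models, this closes the $\ln s$ gap in \cite{gao}, up to an additive $O(s)$.
\item The square-root dependence of the qubit count is shown to be optimal (Theorem~\ref{t:lower} and Proposition~\ref{p:local}).
\item One example with eight features is shown to defeat all pairwise models, including that of \cite{nath} (Proposition~\ref{p:pair}).
\end{itemize}

Section~\ref{background} collects the background. Section~\ref{proposed} describes the pipeline, Section~\ref{results} states and proves the results, and Section~\ref{conclusion} concludes.

\section{Background on Quantum Annealing and Tail Bounds}
\label{background}
A Binary Quadratic Model (BQM) is a polynomial $H$ of degree at most two on $\{0,1\}^N$. Its linear coefficients are the biases and its quadratic coefficients are the weights. We call the $N$ variables qubits and count them before any embedding into a hardware graph. An annealer searches for a state of low energy $H$.

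A state is \emph{$\eta$-optimal} if its energy is at most $\min H+\eta$. This notion also covers programming errors. If each bias and weight is perturbed by at most $\eta/(2N^2)$, then every energy moves by at most $\eta/2$. Every ground state of the perturbed model is therefore $\eta$-optimal for $H$.

We write $[k]=\{1,\dots,k\}$ and use $c,C,C'$ for positive absolute constants. Let $\|Z\|_{\psi_2}=\inf\{\sigma>0:\mathbb E e^{Z^2/\sigma^2}\le2\}$. The following facts are standard \cite{laurent,vershynin}.
\begin{itemize}
\item[(F1)] $\Pr(\chi^2_k>2k+3\lambda)\le e^{-\lambda}$ for $\lambda>0$, and $\Pr(\chi^2_k\le uk)\le(eu)^{k/2}$ for $0<u<1$.
\item[(F2)] With probability at least $1-2e^{-u^2/2}$, all singular values of a $\nu\times s$ standard Gaussian matrix lie within $\sqrt s+u$ of $\sqrt\nu$.
\item[(F3)] If $\|Z\|_{\psi_2}\|Z'\|_{\psi_2}\le b$, then $\Pr(|ZZ'|>ub)\le2e^{-u}$. If also $\mathbb E ZZ'=0$, the mean of $n$ independent copies of $ZZ'$ exceeds $ub$ in magnitude with probability at most $2e^{-cn\min(u,u^2)}$. If $\mathbb EZ=0$, the sum of $n$ independent copies of $Z$ has $\psi_2$ norm at most $C\sqrt n\|Z\|_{\psi_2}$.
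\end{itemize}

\section{Proposed Work}
\label{proposed}
As in \cite{nath}, the pipeline has a classical and a quantum subroutine. The difference is that features are stored in the weights rather than represented by qubits. They are arranged in a table, and the annealer selects one by switching on a row and a column. Two-level addressing of this kind underlies the square-root bounds for quadratizing pseudo-Boolean functions \cite{anthony} and for quantum table lookup \cite{low}. Here it is combined with the normalization in the Pearson coefficient, which lets one quadratic expression both look up a feature and multiply it by its regression coefficient.

\subsection{Classical Subroutine}
\subsubsection{Preprocessing}
The feature columns and the label column, assumed nonconstant, are centered and scaled to unit length. Call the results $X_1,\dots,X_d,y\in\mathbb R^n$. Their inner products are the Pearson correlations. For $T\subseteq[d]$, define the loss
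\[
L(T)=\min_{\phi}\Big\|y-\sum_{j\in T}\phi_jX_j\Big\|^2 .
\]
Let $L_M(T)$ be the same minimum restricted to $|\phi_j|\le M$. Then $L(T)\le L_M(T)\le1$.

\subsubsection{Number Format}
Fix $M\ge1$ and $0<\eta<1$, and put
\[
h=\frac{\eta}{2s\sqrt n},\quad q=1+\Big\lceil\log_2\frac{M+2}{h}\Big\rceil,\quad R=2^{q-1}h .
\]
A number is stored as $h$ times a $q$-bit two's complement integer. Its value is linear in its bits, is zero when all bits are zero, and has magnitude at most $R$. Every real number in $[-M-1,M+1]$ is within $h/2$ of a storable one.

\subsubsection{Slot Assignment}
There are $K\ge s$ \emph{slots}. Each has a nonempty list of at most $D$ features; the lists are specified in the proof of Theorem~\ref{t:encode}. With $A=\lceil\sqrt{D/n}\rceil$ and $B=\lceil\sqrt{nD}\rceil$, the list of slot $k$ is written into a table $\pi_k:[A]\times[B]\to[d]$, repeating entries if needed. A set of features \emph{fits} if its members can be assigned to distinct slots whose lists contain them.

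\subsection{Quantum Subroutine}
In slot $k$, row $a$ has a flag bit $u_{ka}$ and a register $z_{ka}$ of $n$ numbers. Column $b$ has a flag bit $v_{kb}$ and a register $\theta_{kb}$ of one number. The number of qubits is
\begin{align}
N&=K[A(nq+1)+B(q+1)]\nonumber\\
&\le K(q+1)(2\sqrt{nD}+n+1).\label{e:count}
\end{align}
Let $\#(\cdot)$ count the nonzero bits in a register. Define the penalty
\begin{align*}
P={}&\Big(\sum_{k,a}u_{ka}-s\Big)^2+\sum_k\sum_{a<a'}u_{ka}u_{ka'}\\
&+\sum_k\Big(\sum_au_{ka}-\sum_bv_{kb}\Big)^2\\
&+\sum_{k,a}(1-u_{ka})\#(z_{ka})+\sum_{k,b}(1-v_{kb})\#(\theta_{kb})
\end{align*}
and the fitting energy
\begin{align*}
F={}&2\Big\|y-\sum_{k,a}z_{ka}\Big\|^2+2s\sum_{k,a}\|z_{ka}\|^2+2s\sum_{k,b}\theta_{kb}^2\\
&-4s\sum_{k,a,b}\theta_{kb}\ip{z_{ka}}{X_{\pi_k(a,b)}} .
\end{align*}
Both are quadratic in the bits. The annealer receives
\[
H=F+\Lambda P,\qquad \Lambda=4+4sKABR^2\sqrt n .
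\]
A state is \emph{legal} if $P=0$. In a legal state, exactly $s$ slots are active, each active slot has one row flag and one column flag on, and all unflagged registers are zero. The state is decoded as the set of features at the flagged cells.

When $d$ is small we use instead the \emph{dense model}
\begin{align*}
H={}&\Big\|y-\sum_j\theta_jX_j\Big\|^2+4\Big(\sum_jv_j-s\Big)^2\\
&+4\sum_j(1-v_j)\#(\theta_j),
\end{align*}
decoded as $\{j:v_j=1\}$. It has $d(q+1)$ qubits and depends only on Pearson correlations. It is a fixed-budget variant of the model in \cite{romano}.

\section{Results and Analysis}
\label{results}

\subsection{Evaluation Objective}
\label{objective}
We ask how many samples and how many qubits are needed to return exactly the relevant features. Theorems~\ref{t:encode} and \ref{t:lower} concern arbitrary data. For the statistical results, the samples are independent copies of $(x,Y)$, where
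\[
x\sim\mathcal N(0,\Sigma),\qquad Y=\beta_0+t+\varepsilon,\qquad t=\beta^\top x .
\]
We assume the following.
\begin{itemize}
\item[(A1)] The support $S$ of $\beta$ has known size $s$, with $1\le s\le d/2$, and $|\beta_j|\ge\bmin>0$ on $S$.
\item[(A2)] $\Sigma$ is positive definite. For every $T\ne S$ of size $s$, the conditional covariance of $x_{S\setminus T}$ given $x_T$ has all eigenvalues at least $\omega>0$.
\item[(A3)] $\mathbb E\varepsilon=\mathbb E\,t\varepsilon=0$ and $\|\varepsilon\|_{\psi_2}\le\sigma$, where $\sigma>0$. Given $t$, the residual $\varepsilon$ is independent of $x$.
\end{itemize}
Condition (A2) is the one used in \cite{gao}. Taking $T$ disjoint from $S$ shows that $\Sigma_{SS}\succeq\omega I$. The pipeline is invariant under shifts and rescaling, so we choose units in which $\Sigma_{jj}\le1$, $\Var t\le1$ and $\sigma\le1$. Put
\[
\Delta=\omega\bmin^2/\sigma^2,\qquad \gamma=\min\{\omega\bmin^2,\sigma^2\}.
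\]

Condition (A3) covers class labels. Let $Y=f(w^\top x,\xi)$ be bounded, with $\xi$ independent of $x$, and suppose that $Y$ is correlated with $w^\top x$. Then (A3) holds with $t$ the linear regression of $Y$ on $w^\top x$, and $\beta$ is a nonzero multiple of $w$ \cite{brillinger}. Low, medium and high stress obtained by thresholding a noisy score is an example. The link $f$ need not be known.

\subsection{Qualitative Evaluation}
Consider a model with one bit per feature. Call it \emph{pairwise} if one function of the law of $(x_j,Y)$ gives every bias, and one function of the law of $(x_i,x_j,Y)$ gives every weight. Any penalty on the number of selected features may be added. This describes the infinite-data form of the correlation, mutual information and Fisher score models in \cite{nath,mucke,dacrema,hellstern,liu}.

\begin{proposition}\label{p:pair}
There is a distribution satisfying (A1)--(A3), with $d=8$ and $s=4$, on which every pairwise model gives $S$ and its complement the same energy. The complement linearly explains only $3/13$ as much label variance as $S$.
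\end{proposition}
\begin{proof}
Let $x_1,\dots,x_4$ be jointly Gaussian with unit variances. Give the pairs $\{1,2\}$ and $\{2,3\}$ correlation $-2/3$, and the other pairs correlation $0$. This covariance is positive definite because $2\sqrt2/3<1$. The score $t_0=15x_1+21x_2+15x_3+x_4$ has variance $52$ and covariance $1$ with each of these features.

On $T=\{5,6,7,8\}$, let $\Sigma_T$ be the correlation matrix with $-2/3$ on $\{5,6\}$ and $\{7,8\}$, and $0$ on the other pairs. Since $\mathbf 1^\top\Sigma_T^{-1}\mathbf 1=12<52$, the matrix $\Sigma_T-\mathbf 1\mathbf 1^\top/52$ is positive definite. Let $x_T$ be $(t_0/52)\mathbf 1$ plus independent Gaussian noise with this covariance. Then $x_T$ has covariance $\Sigma_T$, and each coordinate has covariance $1$ with $t_0$. Let $Y$ be any bounded function of $t_0$ correlated with $t_0$.

All eight pairs $(x_j,Y)$ have the same law, and the law of $(x_i,x_j,Y)$ depends only on the correlation of $x_i$ and $x_j$. Both $S=[4]$ and $T$ contain two pairs of correlation $-2/3$ and four of correlation $0$. Their energies are therefore equal. The explained variances are in the ratio $12:52$.
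\end{proof}

The robustness observed in \cite{nath} thus cannot be turned into a general recovery guarantee by changing the dependence measure. The proposed model instead tracks the loss of the whole subset.

\begin{theorem}\label{t:encode}
Fix any data, any $0<\delta\le1/2$, and any set $S$ of $s$ features. Without knowledge of $S$, one can build in polynomial time a BQM in which every $\eta$-optimal state decodes to a set $T$ with
\begin{equation}\label{e:approx}
|T|\le s,\qquad L(T)\le L_M(S)+2\eta .
\end{equation}
With $q=O(\log(2snM/\eta))$ as above, this can be done
\begin{itemize}
\item[(a)] deterministically, with $N\le s(q+1)(2\sqrt{nd}+n+1)$;
\item[(b)] with success probability at least $1-\delta$ and
\begin{equation}\label{e:qubits}
N=O\Big(q\min\big\{d,\sqrt{snd\ln(s/\delta)}\big\}\Big).
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
We first prove \eqref{e:approx} whenever $S$ fits, and then choose the lists.

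\emph{Legal states.} Number the active slots $1,\dots,s$. Let $j_k,z_k,\theta_k$ be their selected features and flagged registers. Because $\|X_{j_k}\|=1$,
\[
F=2\Big\|y-\sum_kz_k\Big\|^2+2s\sum_k\|z_k-\theta_kX_{j_k}\|^2 .
\]
Put $r=y-\sum_k\theta_kX_{j_k}$ and $\xi_k=z_k-\theta_kX_{j_k}-r/(2s)$. Then $y-\sum_kz_k=r/2-\sum_k\xi_k$. On expanding, the terms in $\ip{r}{\xi_k}$ cancel and leave
\begin{equation}\label{e:identity}
H=\|r\|^2+2\Big\|\sum_k\xi_k\Big\|^2+2s\sum_k\|\xi_k\|^2 .
\end{equation}
In particular, $H\ge L(T)$ for the decoded set $T$.

\emph{A state of low energy.} Place $S$ in distinct slots, and let the $\theta_k$ be the rounded coefficients attaining $L_M(S)$. Then $\|r\|\le\sqrt{L_M(S)}+sh/2$. Since $sh\le1/2$, every coordinate of $\theta_kX_{j_k}+r/(2s)$ has magnitude at most $M+1$. Round this vector to obtain $z_k$, so that $\|\xi_k\|^2\le nh^2/4$. By \eqref{e:identity},
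\[
\min H\le L_M(S)+sh+\frac{s^2h^2}4+s^2nh^2\le L_M(S)+\eta .
\]

\emph{Illegal states.} Only the last sum in $F$ can be negative, so $F\ge-4sKABR^2\sqrt n$. An illegal state has $P\ge1$, and hence $H\ge4$. An $\eta$-optimal state has energy at most $L_M(S)+2\eta<3$. It is therefore legal and satisfies \eqref{e:approx}. The same three steps, without the vectors $z_k$, prove \eqref{e:approx} for the dense model.

\emph{The lists.} For (a), take $K=s$, give each slot all $d$ features, and apply \eqref{e:count}.

For (b), let $\ell=\lceil\ln(s/\delta)\rceil$. If $sn\ell\ge d$, use the dense model. Otherwise $sn\le\sqrt{snd}$. If $s\le\ell$, part (a) already gives \eqref{e:qubits}. If $s>\ell$, we hash the features into $p=\lceil s/\ell\rceil$ groups, a standard way to batch lookups \cite{ishai}. Cut $[d]$ into consecutive blocks of size $p$, the last possibly shorter. Send each block to the groups by an independent uniformly random injection. Use each group as the list of $4\ell$ slots.

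Any $4\ell$ given features all land in a given group with probability at most $p^{-4\ell}$. Thus $S$ fails to fit with probability at most
\[
p\binom{s}{4\ell}p^{-4\ell}\le s(e/4)^{4\ell}\le se^{-\ell}\le\delta .
\]
Finally, $K\le8s$ and $D=\lceil d/p\rceil\le2d\ell/s$, so \eqref{e:count} gives \eqref{e:qubits}.
\end{proof}

\subsection{Quantitative Evaluation}
\subsubsection{Size of the Training Set}
For $0<\delta\le1/2$, define
\[
n_*=s+\ln\frac1\delta+\max_{m\in[s]}\frac{m\ln(ed/m)+\ln(1/\delta)}{\ln(1+m\Delta)} .
\]

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Assume (A1)--(A3) and $n\ge Cn_*$. Build the model of Theorem~\ref{t:encode}(b) with $M=3/\sqrt\omega$ and $\eta=\gamma/1200$. With probability at least $1-2\delta$, every $\eta$-optimal state decodes to exactly $S$. The number of qubits is
\[
O\Big(\min\big\{d,\sqrt{snd\ln(s/\delta)}\big\}\,\log\frac{n}{\gamma\omega}\Big).
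\]
\end{theorem}

A larger $M$ or a smaller $\eta$ also works. Rough lower bounds on $\omega$ and $\gamma$ therefore suffice, at logarithmic cost. The proof rests on a gap in the loss.

\begin{lemma}\label{l:gap}
Under these hypotheses, with probability at least $1-\delta$, we have $L_M(S)=L(S)$ and $L(T)>L(S)+\gamma/600$ for every $T\ne S$ with $|T|\le s$.
\end{lemma}
\begin{proof}
A smaller set can be enlarged to size $s$ using features outside $S$, and this does not increase $L$. So assume $|T|=s$.

Let $\nu=n-1$. Multiply the raw data by a $\nu\times n$ matrix whose orthonormal rows are orthogonal to $\mathbf 1$. This preserves centered inner products. The features become a matrix $G$ with independent $\mathcal N(0,\Sigma)$ rows. The labels become $\tilde y=\tau+\tilde\varepsilon$, where $\tau=G\beta$. If $\Pi_T$ projects onto the span of the columns $G_T$, then
\[
L(T)=\|(I-\Pi_T)\tilde y\|^2/\|\tilde y\|^2 .
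\]
Let $V=\Var t$, so that $\sigma^2\Delta\le V\le1$.

Call an event \emph{typical} if it fails with probability at most $C'e^{-cn\min(\Delta,1)}$. The hypothesis gives $n\min(\Delta,1)\ge C\ln(e/\delta)$. For large $C$, the fixed number of typical events below therefore fail with total probability at most $\delta/2$.

\emph{Step 1: three inner products.} The following are typical:
\[
\frac{V\nu}2\le\|\tau\|^2\le2V\nu,\quad
\|\tilde\varepsilon\|^2\le\sigma^2\nu,\quad
|\ip{\tau}{\tilde\varepsilon}|\le\frac{V\nu}8 .
\]
The first is (F2) with one column. For the second, $\|\tilde\varepsilon\|^2\le\sum_i\varepsilon_i^2$, and Markov's inequality bounds the failure probability by $2^ne^{-\nu}$. For the third, write
\[
\ip{\tau}{\tilde\varepsilon}=\sum_it_i\varepsilon_i-\frac{\sum_it_i}{\sqrt n}\cdot\frac{\sum_i\varepsilon_i}{\sqrt n},
\]
and apply (F3) to both terms, using $\sqrt V/\sigma\ge\sqrt\Delta$.

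Write $\tilde y=\alpha\tau+r$ with $r\perp\tau$. On these events, $\alpha\ge3/4$, $\|r\|\le\sigma\sqrt\nu$ and $0<\|\tilde y\|^2\le6\nu$.

\emph{Step 2: removing the link.} As usual for such models \cite{brillinger,neykov}, split $x$ into a part along $t$ and a part independent of $t$. By (A3), the Gaussian vector $x-\Sigma\beta t/V$ is independent of $(t,\varepsilon)$. Hence $G=\tau(\Sigma\beta/V)^\top+W$, where $W$ has independent, identically distributed centered Gaussian rows and is independent of $(\tau,\tilde y)$.

Draw an independent $g\sim\mathcal N(0,I_\nu)$, and let $g_\perp$ be its component orthogonal to $\tau$. Put $b=\|r\|/\|g_\perp\|$ and
\[
y'=\alpha\tau+bg_\perp=a\tau+bg,\qquad a=\alpha-b\frac{\ip{g}{\tau}}{\|\tau\|^2}.
\]
Conditionally on $(\tau,\tilde y,g)$, choose an orthogonal matrix $U$ that fixes $\tau$ and sends $r$ to $bg_\perp$. Then $U\tilde y=y'$, and $UW$ has the law of $W$. So $(UG,U\tilde y)$ has the law of $(G,y')$. The losses are invariant under $U$, and it suffices to prove the gap for $(G,y')$.

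The events $\|g_\perp\|^2\ge\nu/4$ and $\ip{g}{\tau}^2/\|\tau\|^2\le\nu\Delta/128$ are typical. Together with Step 1 they give
\begin{equation}\label{e:ab}
a\ge1/2,\qquad 0\le b\le2\sigma,\qquad\|y'\|^2\le6\nu .
\end{equation}
The scalars $a,b$ depend on the data, but only the bounds \eqref{e:ab} will be used.

\emph{Step 3: all competing sets.} Let $\kappa=\nu-s\ge\nu/2$. For a set $T$ with $|S\setminus T|=m\ge1$, define
\begin{gather*}
\lambda_m=3m\ln(ed/m)+\ln(12/\delta),\qquad\rho=\lambda_m/\kappa,\\
Q=\Pi_{S\cup T}-\Pi_T,\qquad Q'=\Pi_{S\cup T}-\Pi_S .
\end{gather*}
Both $Q$ and $Q'$ are projections of rank at most $m$, independent of $g$. We have $Q'\tau=0$ and $Q\tau=(I-\Pi_T)\tau$. Thus $Z=\|Q\tau\|^2$ has the law of $\Var(t\mid x_T)\chi^2_\kappa$. By (A1) and (A2), $\Var(t\mid x_T)\ge\sigma^2m\Delta$. By (F1), except with probability $3e^{-\lambda_m}$,
\begin{equation}\label{e:three}
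Z\ge\sigma^2m\Delta\kappa e^{-1-2\rho},\qquad\|Qg\|^2,\|Q'g\|^2\le4\lambda_m .
\end{equation}
There are at most $(ed/m)^{2m}$ such sets. Summing over $m$, the bounds \eqref{e:three} hold for all $T$ except with probability $(\delta/4)\sum_me^{-m}<\delta/4$.

For large $C$, the hypothesis gives $3000\rho\le\ln(1+m\Delta)$. Hence
\[
m\Delta\ge(e^{2998\rho}-1)e^{2\rho}\ge2998\rho e^{2\rho},
\]
and $Z\ge1024\sigma^2\lambda_m$. By \eqref{e:ab} and \eqref{e:three}, both $b\|Qg\|$ and $b\|Q'g\|$ are at most $\sqrt Z/8$. Therefore
\begin{align*}
\|y'\|^2\big(L(T)-L(S)\big)&=\|Qy'\|^2-\|Q'y'\|^2\\
&\ge(3/8)^2Z-Z/64=Z/8 .
\end{align*}
Also $e^{2\rho}\le1+m\Delta$, so
\[
Z\ge\frac{\kappa\sigma^2}{e}\cdot\frac{m\Delta}{1+m\Delta}\ge\frac{\nu\gamma}{4e}.
\]
It follows that $L(T)-L(S)\ge\gamma/(192e)>\gamma/600$.

\emph{Step 4: the coefficients.} By (F2), it is typical that all singular values of $G_S\Sigma_{SS}^{-1/2}$ lie in $[\sqrt\nu/2,3\sqrt\nu/2]$. Then $G_S^\top G_S\succeq(\omega\nu/4)I$, and $\|G_j\|^2\le9\nu/4$ for $j\in S$. So $X_S^\top X_S\succeq(\omega/9)I$. The least squares coefficients $\phi$ satisfy $\|X_S\phi\|\le1$. Hence $\|\phi\|\le M$ and $L_M(S)=L(S)$.
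\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
With probability at least $1-2\delta$, both \eqref{e:approx} and Lemma~\ref{l:gap} apply. A decoded set then satisfies $L(T)\le L(S)+\gamma/600$, which forces $T=S$. The qubit count is \eqref{e:qubits}, since $s\le n$.
\end{proof}

The converse is the argument of Wang, Wainwright and Ramchandran \cite{wang}, which we include in the present normalization.

\begin{proposition}\label{p:fano}
Let $d\ge4s$ and $s\omega\bmin^2\le1$. Any procedure that recovers $S$ with probability at least $3/4$ on every distribution satisfying (A1)--(A3) needs
\[
n\ge\frac3{32}\max_{m\in[s]}\frac{m\ln(ed/m)}{\ln(1+m\Delta)} .
\]
\end{proposition}
\begin{proof}
Take $\Sigma=\omega I$, nonzero coefficients equal to $\bmin$, and independent Gaussian noise of variance $3\sigma^2/8$. Fix $s-m$ members of $S$ and choose the others uniformly. The number of choices is
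\[
J=\binom{d-s+m}{m}\ge\Big(1+\frac{3d}{4m}\Big)^m,
\]
which is at least $\max\{4,(ed/m)^{m/2}\}$. The Gaussian channel bound shows that the data carry at most $\frac n2\ln(1+\frac83m\Delta)\le\frac{4n}3\ln(1+m\Delta)$ nats about $S$. Fano's inequality requires at least $\frac34\ln J-\ln2\ge\frac14\ln J$.
\end{proof}

With $\delta=1/8$, Theorem~\ref{t:main} matches this bound up to a constant factor and an additive $O(s)$. The term $m=s$ absorbs the additive part whenever $\Delta\le d/s^2$. For example, at $\Delta=1$ and $d=s^2$ the theorem needs $O(s)$ samples, whereas the bound in \cite{wainwright,gao} is of order $s\ln s$.

For three stress levels generated as in Section~\ref{objective}, code the labels as $-1/5,0,1/5$. Then $\|\varepsilon\|_{\psi_2}\le0.4/\sqrt{\ln2}+0.2\sqrt{8/3}<1$, so we may take $\sigma=1$. This gives $s\Delta\le1$ and $n_*=O(\ln(d/\delta)/(\omega\bmin^2))$. If $\omega$ and $\delta$ are constant and $\bmin^2$ is of order $1/s$, then $O(s\ln d)$ samples and $\widetilde O(s\sqrt d)$ qubits suffice.

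\subsubsection{Number of Qubits}
A lower bound must restrict the classical subroutine, which could otherwise solve the problem alone. Consider inputs consisting of integer data with $n\le d$ and integers $s$, $M$, $1/\eta$. Let $\mu$ be the largest bit length among $d$, $M$, $1/\eta$ and the data entries.

An \emph{encoder} is a pair of deterministic polynomial-time algorithms. The first outputs a BQM whose coefficients have $(s\mu)^{O(1)}$ bits. The second receives the input and any ground state, and outputs a set $T$ satisfying \eqref{e:approx} for all $S$ of size $s$. After rounding as in Section~\ref{background}, Theorem~\ref{t:encode}(a) gives an encoder with $O(s\mu\sqrt{nd})$ qubits.

\begin{theorem}\label{t:lower}
Suppose an encoder uses at most $n^ad^b(s\mu)^{O(1)}$ qubits, for constants $a,b\ge0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, we have $b\ge1/2$ and $a+b\ge1$. Equivalently, $n^ad^b\ge\sqrt{nd}$ for all $1\le n\le d$.
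\end{theorem}
\begin{proof}
We use the complementary witness lemma of Dell and van Melkebeek \cite{dell}. Let $p(m)$ be polynomially bounded. Suppose a polynomial-time player decides whether at least one of $p(m)$ strings of length at most $m$ lies in a language, while sending $O(p(m)\log p(m))$ bits to a computationally unbounded helper who does not see the input. The lemma states that the language is then in $\mathrm{coNP/poly}$.

We apply it to 3-SAT. Following \cite{marx}, arrange the instances in an array $(\varphi_{ij})$, with $i\in[p_1]$, $j\in[p_2]$ and $p_2\ge7mp_1$. After padding, each has $m$ variables and $m$ clauses of three literals. We build one data set with $s=2m$. Put $E=3m^2p_1$, $E_0=E-m^2$ and $\Omega=100E^2p_2$.

\emph{Columns.} For each $i$, clause $k\in[m]$ and position $l\in[3]$, there is a clause column $(i,k,l)$ of color $k$ and tag $i$. For each $j$, variable $v\in[m]$ and value $w\in\{0,1\}$, there is a variable column $(j,v,w)$ of color $m+v$ and tag $j$.

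\emph{Rows.} There are three kinds, and unspecified entries are zero.
\begin{itemize}
\item Each color has a row with label $\Omega$ and entry $\Omega$ in all columns of that color.
\item Each $k\in[2m-1]\setminus\{m\}$ has a tag row with label $0$. Its entries are $\Omega$ times the tag on color $k$, and $-\Omega$ times the tag on color $k+1$.
\item There are $E$ test rows $(i,k,l,v)$, with label $0$. The clause column $(i,k,l)$ has entry $-1$. The variable column $(j,v,w)$ has entry $-1$ if setting $v$ to $w$ falsifies literal $l$ of clause $k$ in $\varphi_{ij}$, and entry $+1$ otherwise.
\end{itemize}

Call a choice \emph{proper} if it has one column of each color, all coefficients equal to $1$, a common tag $i$ on its clause columns, and a common tag $j$ on its variable columns. It specifies an assignment and one literal in each clause of $\varphi_{ij}$. Its color and tag rows have zero residual. The $m^2$ test rows met by its clause columns have squared residual $0$ or $4$, and the other test rows have squared residual $1$. The total is $E_0+4f$, where $f$ counts the chosen literals that are false. If some formula is satisfiable, the value $E_0$ is therefore attained.

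Conversely, suppose at most $2m$ columns with real coefficients have total squared residual at most $E_0+2$. Every residual then has magnitude at most $E$. Put $\zeta=E/\Omega$. The color rows force exactly one column per color, with coefficient within $\zeta$ of $1$. The two tags compared in a tag row differ by at most $(1+2p_2)\zeta<1$, so they are equal. Rounding the coefficients to $1$ gives a proper choice. It moves each test residual by at most $2\zeta$ and raises its square by at most $8\zeta$. Hence $E_0+4f\le E_0+2+8\zeta E<E_0+3$. So $f=0$, and some formula is satisfiable.

\emph{Normalization.} Append the negative of every row, including its label. All columns are now centered. Put $\eta=1/(2m\Omega^2)$. The loss $L(T)$ is $\eta$ times the least total squared residual of $T$ in the original rows. After scaling to unit length, a proper choice has coefficients at most $M=2p_2$. Thus the encoder returns a set with $L(T)\le(E_0+2)\eta$ exactly when some formula is satisfiable. This inequality can be tested in polynomial time.

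\emph{Communication.} The player sends the BQM, which takes $N^2(s\mu)^{O(1)}$ bits, and the helper returns a ground state. We have
\[
n\le14m^2p_1\le d\le3mp_2,\qquad\mu=O(\log p_2).
\]
Let $r$ be a large integer constant. If $b<1/2$, take $p_1=1$ and $p_2=7m^r$. The cost is $O(m^{2br+c_0})$, with $c_0$ independent of $r$. If $a+b<1$, take $p_1=m^r$ and $p_2=7m^{r+1}$. The cost is $O(m^{2(a+b)r+c_0})$. In either case it is $O(p_1p_2)$ for large $r$, and the lemma places 3-SAT in $\mathrm{coNP/poly}$.
\end{proof}

Theorem~\ref{t:lower} is conditional and concerns worst-case data. For models of the usual local form, the exponent of $d$ is optimal unconditionally, and already on Gaussian data.

\begin{proposition}\label{p:local}
Suppose each bias and weight depends only on the labels and on at most $r$ feature columns, chosen independently of the data. Suppose also that the output depends on the data only through these coefficients. In the setting of Proposition~\ref{p:fano}, recovery with probability $3/4$ requires $N(N+1)\ge d/r$, for every $n$.
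\end{proposition}
\begin{proof}
Otherwise fewer than $d/2$ columns are read. Use the distribution from Proposition~\ref{p:fano} with $S$ uniform. With probability greater than $1/2$, some member of $S$ is unread. Given the labels, the read columns and the read part of $S$, the rest of $S$ is a uniform subset of the more than $2s$ unread features. When nonempty, it is guessed correctly with probability at most $1/2$. The error probability thus exceeds $1/4$.
\end{proof}

Both models of Section~\ref{proposed} have this form with $r\le2$.

\section{Conclusion and Future Work}
\label{conclusion}
We have given a binary quadratic model that recovers the relevant features from an essentially optimal number of samples. For a fixed feature budget, its qubit count grows as the square root of the size of the training matrix, up to logarithms. This replaces the empirical robustness reported in \cite{nath} by a guarantee that pairwise models cannot have. It also shows that one qubit per feature is unnecessary.

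The saving is asymptotic and appears only when $d$ is much larger than $sn$. For $s=5$, $n=100$ and $d=10^6$, the bound in Theorem~\ref{t:encode}(a) is about a tenth of $d(q+1)$. For the 39 features of \cite{nath}, the dense model is the appropriate one. The guarantees assume that the annealer reaches an $\eta$-optimal state, and the coefficients span a polynomially large range that may exceed the precision of present hardware. The statistical analysis assumes a known $s$ and independent Gaussian samples, so overlapping signal windows are not covered. Removing these assumptions, and deciding whether the factor $\sqrt s$ in \eqref{e:qubits} is necessary, are left for future work.

\end{document}
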